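\documentclass[12pt]{article}
\usepackage{indentfirst, latexsym, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\begin{document}

\title{The Tur\'{a}n Number of Disjoint Stars of Arbitrary Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tur\'{a}n number $ex(n,F)$ is the largest size of an $n$-vertex graph with no copy of $F$. Yuan and Zhang found it for all $n$ when $F$ consists of disjoint paths on three vertices. We consider an arbitrary star forest $F$, whose largest star has $d_1$ edges. We determine $ex(n,F)$ and all extremal graphs whenever $n\ge 700d_1$. We do so for every $n$ if $F$ has at least $30d_1$ vertices, or if no star is more than twice as large as another. For general star forests the value was known only for sufficiently large $n$. In all remaining cases our formula is correct to within $d_1^2/2$. Some exception is unavoidable: the formula can fail by $(1/4-o(1))d_1^2$, and the exact Tur\'{a}n number of one particular pair of stars decides whether there is a Moore graph of degree $57$.
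\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, $\Delta(G)$ for its maximum degree, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$. For vertex sets $X$ and $Y$, let $\deg_X(v)$ be the number of neighbors of $v$ in $X$, let $e(X)$ be the number of edges inside $X$, and let $e(X,Y)$ be the number of edges between $X$ and $Y$. As in \cite{YZ1}, a vertex {\it hits} its neighbors and {\it misses} the other vertices different from itself. The disjoint union and the join of $G$ and $H$ are $G\cup H$ and $G+H$, and $k\cdot G$ consists of $k$ disjoint copies of $G$. The path on $l$ vertices is $P_l$, and the star with $d\ge1$ edges is $S_d$. A {\it star forest} is a disjoint union of such stars.

A graph is {\it $F$-free} if it has no subgraph isomorphic to $F$. The {\it Tur\'{a}n number} $ex(n,F)$ is the largest number of edges of an $F$-free graph on $n$ vertices, and the $F$-free graphs attaining it are {\it extremal}. For a single star,
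$$g(m,d):=ex(m,S_d)=\min\left\{\binom m2,\left\lfloor\frac{(d-1)m}{2}\right\rfloor\right\}.$$
The extremal graph is $K_m$ if $m\le d$. Otherwise the extremal graphs are those with all degrees $d-1$, except for one degree $d-2$ when $(d-1)m$ is odd.

For trees, the recently proved Erd\H{o}s--S\'{o}s conjecture gives the Tur\'{a}n number up to an additive constant; see \cite{RS}. For disconnected forests, different constructions win in different ranges of $n$. Erd\H{o}s and Gallai \cite{EG} settled the case of a matching $k\cdot S_1$. Gorgol \cite{Gorgol} gave two general constructions for disjoint copies of a connected graph and conjectured the value for $k\cdot P_3=k\cdot S_2$. Bushaw and Kettle \cite{BK} confirmed it for $n\ge7k$, and Yuan and Zhang \cite{YZ1} obtained the value and the extremal graphs for all $n$; see also Campos and Lopes \cite{CL}.

\begin{theorem}\cite{YZ1}\label{thm:YZ}
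For $n\ge 3k$,
$$ex(n,k\cdot P_3)=\max\left\{\binom{3k-1}{2}+\left\lfloor\frac{n-3k+1}{2}\right\rfloor,\ \binom{k-1}{2}+(k-1)(n-k+1)+\left\lfloor\frac{n-k+1}{2}\right\rfloor\right\}.$$
\end{theorem}

This theorem lies in two families of problems, one on disjoint paths (see \cite{DNYZ,YZ2}) and one on disjoint stars. We study the second. Throughout, let
$$F=S_{d_1}\cup\cdots\cup S_{d_k},\qquad d_1\ge\cdots\ge d_k\ge1,\qquad f_p=\sum_{i=1}^p(d_i+1),$$
and let $n\ge f_k$, since $K_n$ is $F$-free for smaller $n$. For $1\le p\le k$, consider the $n$-vertex graphs
\begin{equation}\label{eq:graphs}
K_{f_p-1}\cup H\qquad\mbox{and}\qquad K_{p-1}+H,\qquad\mbox{where $H$ is extremal for $S_{d_p}$.}
\end{equation}
Neither contains $S_{d_1}\cup\cdots\cup S_{d_p}$. In the first graph all $p$ stars would lie in the clique, and in the second each of them would meet the clique. Their sizes are
$$A_p=\binom{f_p-1}{2}+g(n-f_p+1,d_p),$$
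$$B_p=\binom{p-1}{2}+(p-1)(n-p+1)+g(n-p+1,d_p).$$
Hence $ex(n,F)$ is at least
$$M(n,F)=\max_{1\le p\le k}\max\{A_p,B_p\}.$$
For equal stars and $p=k$ these are Gorgol's constructions. The graphs of the second type are due to Lidick\'{y}, Liu and Palmer \cite{LLP}, and analogues of the first type appear for disjoint paths in \cite{YZ2}. The two results closest to ours are the following.

\begin{theorem}\cite{LLP}\label{thm:LLP}
If $F$ is fixed and $n$ is sufficiently large, then $ex(n,F)=\max_pB_p$.
\end{theorem}

\begin{theorem}\cite{LYL}\label{thm:LYL}
If $d_1=d_k$, then $ex(n,F)=\max\{A_k,B_k\}$ for all $n\ge f_k$.
\end{theorem}

Theorem~\ref{thm:LYL}, of Li, Yin and Li, completed work of Lan, Li, Shi and Tu \cite{LLST}. Forests of paths of lengths one and two are treated in \cite{onetwo}. Our main result applies to every star forest.

\begin{theorem}\label{main}
For every star forest $F$ and every $n\ge f_k$,
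$$M(n,F)\le ex(n,F)\le M(n,F)+\frac{d_1^2}{2}.$$
Further, suppose that at least one of the following holds:
$$(1)\ \ d_1\le 2d_k;\qquad\quad (2)\ \ f_k\ge 30d_1;\qquad\quad (3)\ \ n\ge 700d_1.$$
Then $ex(n,F)=M(n,F)$, and the extremal graphs are exactly the graphs in (\ref{eq:graphs}) that have $M(n,F)$ edges.
\end{theorem}

Theorem~\ref{main} contains Theorems~\ref{thm:YZ}--\ref{thm:LYL}, and its proof uses none of them. It leaves the exact value open only when a single star covers a fixed proportion of the host graph.

The constants $30$ and $700$ are not optimized, but the conditions cannot be dropped. Let $F=S_{2q}\cup q\cdot S_1$ and $n=6q-2$, with $q\ge4$. Then $M(n,F)=\binom{4q}{2}$. The graph $K_{3q-1,3q-1}$ is $F$-free, because a copy of $F$ would have $3q$ vertices in one class. So
$$ex(n,F)-M(n,F)\ge q^2-4q+1=(1/4-o(1))d_1^2,$$
and the error term in Theorem~\ref{main} is best possible up to a factor $2$.

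We do not determine $ex(n,F)$ exactly in the exceptional range, and our second result shows an obstacle to doing so. A {\it Moore graph of degree $r$} is an $r$-regular graph of diameter two on $r^2+1$ vertices.

\begin{theorem}\label{moore}
Let $r\ge7$ and $N=r^2+1$. Then $ex(2N,S_{N+r}\cup S_r)\le N(N+r)$, with equality if and only if there is a Moore graph of degree $r$.
\end{theorem}

Hoffman and Singleton \cite{HS} showed that a Moore graph of degree $r\ge7$ exists for $r=7$, and does not exist for any other $r$ except possibly $57$. The case they left open is therefore equivalent to deciding whether
$$ex(6500,\,S_{3307}\cup S_{57})=3250\cdot3307.$$

From \cite{YZ1} we take the idea of embedding all stars but one so that as many edges as possible remain outside. With unequal stars, the edges leaving an embedded star can no longer be bounded one star at a time. The main new step, Lemma~\ref{lem:heavy}, pays for them with edges missing elsewhere. Section 2 contains the lemmas, and Sections 3 and 4 contain the proofs of Theorems~\ref{main} and \ref{moore}.

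\section{Several Lemmas}

We will use the following immediate properties of $g$:
\begin{equation}\label{eq:g}
\begin{array}{c}
g(m+1,d)\le g(m,d)+d-1,\qquad (d-1)m-d^2\le 2g(m,d)\le(d-1)m,\\[3pt]
g(m+d,d)=\binom d2+g(m,d)\quad\mbox{for } m\ge d.
\end{array}
\end{equation}

\begin{lemma}\label{lem:two}
Let $a\ge b\ge1$ and $R\ge1$, and let $H$ be an $(S_a\cup S_b)$-free graph on $m=a+b+1+R$ vertices. If $a<\Delta(H)\le a+b$, or if $R<b$, then
$$e(H)\le\binom{a+b+1}{2}+g(R,b),$$
and equality forces $K_{a+b+1}$ to be a component of $H$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of maximum degree $\Delta$.

{\bf Case 1:} $a<\Delta\le a+b$. Put $y=a+b-\Delta\le b-1$ and $O=V(H)\setminus N[v]$. Then $|O|=R+y$, and $H[O]$ is $S_b$-free. We claim that $\deg_H(u)+\deg_O(u)\le a+b$ for all $u\in N[v]$. This is clear for $u=v$. If $u\ne v$ has degree at most $b$, the sum is at most $2b-1$. If $u\neq v$ has degree greater than $b$, then $\deg_O(u)\le y$, which gives the claim. Indeed, otherwise $H-v$ has a copy of $S_b$ centered at $u$ with at least $y+1$ leaves in $O$, and this copy avoids at least $\Delta-(b-y)=a$ neighbors of $v$. By the claim and (\ref{eq:g}),
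$$2e(H)\le(\Delta+1)(a+b)+2g(R+y,b)\le2\binom{a+b+1}{2}+2g(R,b)-y(a-b+2).$$
If the bound of the lemma is attained, then $y=0$, and every vertex of $N[v]$ has degree $a+b$ and no neighbor in $O$. So $N[v]$ is a complete component.

{\bf Case 2:} $R<b$, and $\Delta\le a$ or $\Delta>a+b$. It suffices to find more than $R(m-R)$ non-edges. If $\Delta\le a$, every vertex misses at least $b+R>2R$ vertices. If $\Delta>a+b$, then $H-v$ is $S_b$-free, so each of its $m-1$ vertices misses at least $a+R>2R$ vertices of $H-v$. In both cases there are more than $R(m-1)$ non-edges.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $x\ge1$, and let $H$ be a graph on $m$ vertices that does not contain a given star forest on $m-x+1$ vertices. Then $H$ has at least $mx/2$ non-edges.
\end{lemma}

\begin{proof}
Let the stars have $b_1,\dots,b_t$ edges. Order the vertices as $v_1,\dots,v_m$, where $v_j$ misses $\mu_j$ vertices and $\mu_1\le\cdots\le\mu_m$. Take $v_1,\dots,v_t$ as the centers, and choose their leaves in the order $v_t,\dots,v_1$. When we reach $v_j$, the number of unused vertices other than centers is $x-1+b_1+\cdots+b_j\ge x+j-2+b_j$. The process must fail, so $\mu_j\ge x+j-1$ for some $j\le t$. Since $t\le m-x+1$,
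$$\mu_1+\cdots+\mu_m\ge(m-j+1)(x+j-1)=mx+(j-1)(m-x-j+1)\ge mx.$$
\end{proof}

For the rest of this section, $F'$ is a star forest on $\sigma$ vertices. Its stars have $a_1,a_2,\ldots$ edges, where $a=a_1\ge a_2\ge\cdots\ge d\ge1$. We fix a graph $G$ on $\sigma+d+R$ vertices, $R\ge1$, such that
\begin{equation}\label{eq:setting}
G\mbox{ contains }F',\qquad G\mbox{ is }(F'\cup S_d)\mbox{-free},\qquad\Delta(G)\le\sigma+d-1.
\end{equation}
We will compare $e(G)$ with
$$A=\binom{\sigma+d}{2}+g(R,d).$$

Call a copy of $F'$ {\it optimal} if the vertices outside it span as many edges as possible. Fix an optimal copy with vertex set $P$, and let $Z=V(G)\setminus P$. Its $j$th star has center $c_j$, leaf set $L_j$ and vertex set $V_j$, and we also call this star $V_j$. It is {\it small} if $a_j=d$ and {\it big} otherwise. By (\ref{eq:setting}), $G[Z]$ is $S_d$-free and $H_j=G[V_j\cup Z]$ is $(S_{a_j}\cup S_d)$-free.

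For $u\in P$ put $x(u)=\deg_Z(u)-d$, and call $u$ {\it rich} if $x(u)\ge1$. For $Q\subseteq P$, let $\mu_Q(u)$ be the number of vertices of $Q$ missed by $u$, and put
$$\Phi(Q)=\sum_{u\in Q}\bigl(\mu_Q(u)-2x(u)\bigr).$$
Then
\begin{equation}\label{eq:count}
2e(Q)+2e(Q,Z)=|Q|(|Q|-1+2d)-\Phi(Q).
\end{equation}
If $Q$ and $Q'$ are disjoint, then $\Phi(Q\cup Q')-\Phi(Q)-\Phi(Q')$ is twice the number of non-edges between them. In particular $\Phi$ is superadditive. Since $|Z|=R+d$, it follows from (\ref{eq:g}) and (\ref{eq:count}) that
\begin{equation}\label{eq:Phi}
2e(G)\le2A-\Phi(P)\qquad\mbox{if }R\ge d.
\end{equation}

A {\it hub} of $V_j$ is a vertex of degree greater than $a_j+d$ in $H_j$. A star is a {\it hub star} if it has a hub, and is {\it ordinary} otherwise.

\begin{lemma}\label{lem:hub}
Let $v$ be a hub of $V_j$, and put $W_j=V_j\setminus\{v\}$.

(1). The hub $v$ lies in $V_j$ and is rich, and $x(w)\le-1$ for all $w\in W_j$. If $V_j$ is big, then $v=c_j$.

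(2). If $V_{j'}$ is another hub star, then every vertex of $W_j$ misses a vertex of $W_{j'}$.
\end{lemma}

\begin{proof}
(1). A vertex of $Z$ has degree at most $(d-1)+(a_j+1)$ in $H_j$. So $v\in V_j$ and $\deg_Z(v)\ge d+1$. The graph $H_j-v$ is $S_d$-free, since $v$ has $a_j$ neighbors outside any $d+1$ vertices. Hence $x(w)\le-1$ on $W_j$. If $a_j>d$ and $v\neq c_j$, then $c_j$ would have $d$ neighbors in $H_j-v$.

(2). Suppose that $w\in W_j$ hits all of $W_{j'}$. Form $S_d$ from $w$ and $d$ vertices of $W_{j'}$. The hub of $V_{j'}$ is its center unless $V_{j'}$ is small. In either case it is the center of a copy of $S_{a_{j'}}$ whose leaves are the rest of $W_{j'}$ and $d$ vertices of $Z$. We have used only $d+1$ vertices of $H_j$, so $v$ still has $a_j$ unused neighbors there. This gives $F'\cup S_d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $Q$ be obtained from $P$ by deleting $h$ hub stars, and let $\lambda$ be the total number of leaves of the big stars among them. Then
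$$\Phi(P)\ge\Phi(Q)+\max\{2h,\ \lambda(3\lambda/4-d)\}.$$
\end{lemma}

\begin{proof}
Let $C$ be the set of the $h$ hubs, and let $W$ be the union of the corresponding sets $W_j$. The bound on $\Delta(G)$ says that $\mu_P(u)\ge x(u)$ for all $u\in P$. Hence
\begin{align*}
\Phi(P)&=\Phi(P\setminus C)+2\sum_{u\in C}\bigl(\mu_P(u)-x(u)\bigr)-\sum_{u\in C}\mu_C(u)\\
&\ge\Phi(Q)+\Phi(W)-h(h-1).
\end{align*}
By Lemma~\ref{lem:hub}, there is a non-edge between any two of the sets $W_j$, and $x\le-1$ on $W$. So $\Phi(W)\ge h(h-1)+2h$.

Let $W'$ be the set of the $\lambda$ leaves of the big stars. These stars number $h'\le\lambda/2$. The graph $G[W']$ is $S_d$-free. Indeed, each of their centers has at least $d+1$ neighbors in $Z$, so the $d+1$ leaves used by a copy of $S_d$ could be replaced greedily by distinct vertices of $Z$. Thus every vertex of $W'$ misses at least $\lambda-d$ vertices of $W'$. Adding one non-edge for each pair of stars that are not both big, we get
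$$\Phi(W)-h(h-1)\ge\lambda(\lambda-d)-h'(h'-1)\ge\lambda(3\lambda/4-d).$$
\end{proof}

\begin{lemma}\label{lem:ord}
Let $V_j$ be ordinary.

(1). If $V_j$ is small, then $\Phi(V_j)\ge0$.

(2). If $V_j$ is big, then $c_j$ is not rich, and every rich leaf $u\in L_j$ misses at least $\deg_Z(u)$ vertices of $L_j$. In particular $\deg_Z(u)<a_j$.
\end{lemma}

\begin{proof}
(1). If $\Delta(H_j)\le d$, then no vertex of $V_j$ is rich and we are done. Otherwise take a vertex $v$ with $d<\deg_{H_j}(v)\le2d$, and let $V'$ consist of $v$ and $d$ of its neighbors in $H_j$. We claim that each vertex of $V'$ has at most $d$ neighbors in $H_j-V'$. This is clear for $v$. Let $z$ be a neighbor of $v$ in $H_j-V'$. If $u\in V'\setminus\{v\}$ had $d+1$ neighbors in $H_j-V'$, we could replace $u$ by $z$ in the star at $v$, and find a disjoint copy of $S_d$ centered at $u$. This proves the claim.

Hence $V'$ meets at most $\binom{d+1}{2}+d(d+1)$ edges of $H_j$. Our copy of $F'$ is optimal, so the same holds for $V_j$. By (\ref{eq:count}), this means $\Phi(V_j)\ge0$.

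(2). A rich center would be a hub. Suppose that a rich leaf $u$ misses $m<\deg_Z(u)$ vertices of $L_j$. Choose a set $Y$ of $d$ vertices of $L_j\setminus\{u\}$ containing as many of them as possible. Then $c_j$ and $Y$ form $S_d$. The vertex $u$ has $a_j-1-\max\{m,d\}$ neighbors in $L_j\setminus Y$ and at least $\max\{m,d\}+1$ neighbors in $Z$. So $H_j$ contains $S_{a_j}\cup S_d$, a contradiction.
\end{proof}

By Lemma~\ref{lem:hub}, a big star with a rich leaf is ordinary. Call a leaf $u$ of a big star {\it heavy} if $x(u)>d$.

\begin{lemma}\label{lem:exchange}
Let $u$ be a rich leaf of a big star $V_i$, and let $v$ be a rich vertex of another star $V_j$.

(1). $\mu_{L_i}(v)+\mu_{V_j}(u)\ge\min\{x(u),x(v)\}$.

(2). If $u$ is heavy and $V_j$ is small, then $\mu_{L_i}(v)\ge x(v)$.
\end{lemma}

\begin{proof}
Put $m=\mu_{L_i}(v)$, $m'=\mu_{V_j\setminus\{v\}}(u)$ and $\alpha=\max\{m,d\}+1$. Form $S_d$ from $c_i$ and a set $Y$ of $d$ vertices of $L_i\setminus\{u\}$, where $Y$ contains as many vertices missed by $v$ as possible. Then $v$ has at least $a_i-\alpha$ neighbors in $L_i\setminus(Y\cup\{u\})$, and $u$ has $a_j-m'$ neighbors in $V_j\setminus\{v\}$. Suppose that
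\begin{equation}\label{eq:hall}
\alpha\le\deg_Z(v),\qquad m'\le\deg_Z(u),\qquad\alpha+m'\le\max\{\deg_Z(u),\deg_Z(v)\}.
\end{equation}
Then we can choose $\alpha$ neighbors of $v$ and $m'$ neighbors of $u$ in $Z$, all distinct. This yields $S_{a_i}$ centered at $v$ and $S_{a_j}$ centered at $u$, and hence $F'\cup S_d$. So (\ref{eq:hall}) is false.

If (1) fails, then $\alpha+m'\le m+m'+d+1\le\min\{\deg_Z(u),\deg_Z(v)\}$, which gives (\ref{eq:hall}). If (2) fails, then $m<x(v)$, $m'\le d$ and $\deg_Z(u)\ge2d+1$. Hence $\alpha\le\deg_Z(v)$ and $\alpha+m'\le\max\{x(v)+d,\,2d+1\}$, which again gives (\ref{eq:hall}).
\end{proof}

\begin{lemma}\label{lem:light}
If there is no heavy leaf, then $e(G)\le A$. If $e(G)=A$ and no optimal copy of $F'$ has a heavy leaf, then $K_{\sigma+d}$ is a component of $G$.
\end{lemma}

\begin{proof}
A rich leaf $u$ of a big star $V_j$ satisfies $\mu_{V_j}(u)\ge x(u)+d\ge2x(u)$. So Lemma~\ref{lem:ord} gives $\Phi(V_j)\ge0$ for every ordinary star. If $R\ge d$ and there is a hub star, then $\Phi(P)>0$ by Lemma~\ref{lem:delete}, and $e(G)<A$ by (\ref{eq:Phi}). If $R<d$ and $V_j$ is a hub star, then $\sum_{u\in V_j}x(u)\le R-a_j<0$ by Lemma~\ref{lem:hub}. We may therefore assume that $\Phi(V_j)\ge0$ for all $j$, and that there are no hubs if $R\ge d$.

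Put $A^{(j)}=\binom{a_j+d+1}{2}+g(R,d)$. We claim that $e(H_j)\le A^{(j)}$, with equality only if $H_j$ has a complete component $K^{(j)}$ of order $a_j+d+1$. Lemma~\ref{lem:two} gives this unless $R\ge d$ and $\Delta(H_j)=a_j$. In that case $\mu_{V_j}(u)\ge\deg_Z(u)$ for all $u\in V_j$, so
$$\Phi(V_j)\ge\sum_{u\in V_j}\bigl(2d-\deg_Z(u)\bigr).$$
No term is negative, as there is no heavy leaf, and the term of $c_j$ is $2d$. Hence $e(H_j)<A^{(j)}$ by (\ref{eq:g}) and (\ref{eq:count}). This proves the claim.

For every $j$, (\ref{eq:count}) now gives
$$2\bigl(A-e(G)\bigr)=2\bigl(A^{(j)}-e(H_j)\bigr)+\Phi(P)-\Phi(V_j)\ge0.$$
Suppose that equality holds. Then any two vertices in different stars are adjacent, and every $K^{(j)}$ exists. We have $V_j\subseteq K^{(j)}$, because $V_j$ is connected and $G[Z]$ is $S_d$-free. So $P$ is a clique. Replacing $V_1$ by any $a_1+1$ vertices of $K^{(1)}$ gives another optimal copy, to which the same argument applies. Hence every vertex of $K^{(1)}$ hits all of $P\setminus V_1$. Thus $P\cup K^{(1)}$ is a clique of order $\sigma+d$, and it is a component by (\ref{eq:setting}).
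\end{proof}

\begin{lemma}\label{lem:heavy}
Suppose that there is a heavy leaf. Then $a>2d$, $R>d$ and $\Phi(P)\ge-a(a-d)$. If moreover $\sigma\ge18a$, then $\Phi(P)>0$.
\end{lemma}

\begin{proof}
Let $V_i$ be a big star with a heavy leaf. That leaf has more than $2d$ neighbors in $Z$, so $R>d$, and $a>2d$ by Lemma~\ref{lem:ord}.

{\bf Step 1: the big ordinary stars.} Let $Q_b$ be their union, and let $B$ be the set of their rich vertices. By Lemma~\ref{lem:ord}, these are leaves, and $x(u)\le a-d$ on $B$. Split $B$ into at most $a$ classes, each containing at most one leaf of each star. List each class in nonincreasing order of $x$, and let $\rho(u)\in\{1,2,\dots\}$ be the position of $u$ in its class. Each value of $\rho$ occurs at most $a$ times.

A leaf $u\in B$ misses at least $x(u)$ vertices of its own star. Apply Lemma~\ref{lem:exchange}(1) to every two leaves in the same class. The vertices that a leaf misses in any one other star are counted at most once, so
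\begin{equation}\label{eq:rank}
\sum_{u\in B}\mu_{Q_b}(u)\ge\sum_{u\in B}\rho(u)x(u).
\end{equation}
Hence $\Phi(Q_b)\ge\sum_{u\in B}(\rho(u)-2)x(u)\ge-a(a-d)$. By Lemma~\ref{lem:ord}(1), the same lower bound holds for the union of all ordinary stars. Let $\lambda$ be the number of leaves of all big hub stars. By Lemma~\ref{lem:delete},
$$\Phi(P)\ge-a(a-d)+\max\{0,\ \lambda(3\lambda/4-d)\}.$$
This proves the lower bound on $\Phi(P)$, and shows that $\Phi(P)>0$ if $\lambda\ge2a$. From now on let $\sigma\ge18a$ and $\lambda<2a$. Then the big hub stars have fewer than $3a$ vertices in total.

{\bf Step 2: the small stars.} Let $h$ be the number of small hub stars. If $(h-1)d\ge2a$, let $Q_s$ be the union of all small stars. Otherwise let $Q_s$ be the union of the small ordinary stars; in this case the small hub stars have $h(d+1)\le2hd<5a$ vertices. Put
$$Q=Q_b\cup Q_s,\qquad T=\sum_{u\in Q}\mu_Q(u).$$
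Then $|Q|>10a$. Since $\Phi(P)\ge\Phi(Q)$ by Lemma~\ref{lem:delete}, it suffices to show that $\Phi(Q)>0$.

Every non-edge inside $Q$ contributes $2$ to $T$. By Lemma~\ref{lem:exchange}(2), the non-edges between $Q_s$ and $L_i$ contribute at least $2\sum_{v\in Q_s}x(v)$. The same lemma shows that $x(v)\le a$ on $Q_s$.

The non-edges inside $Q_s$ also contribute at least $2\sum_{v\in Q_s}x(v)$. For the ordinary stars, use the non-edges inside each star and Lemma~\ref{lem:ord}(1). If $Q_s$ includes the $h$ hub stars, then by Lemma~\ref{lem:hub}(2) the non-edges between them contribute at least $hd(h-1)\ge2ah$. This is enough, since their only rich vertices are the $h$ hubs.

None of these non-edges lies inside $Q_b$. So (\ref{eq:rank}) gives
$$T\ge\sum_{u\in B}\rho(u)x(u)+4\sum_{v\in Q_s}x(v),$$
and therefore
\begin{equation}\label{eq:half}
\Phi(Q)\ge T-2\sum_{u\in B}x(u)-2\sum_{v\in Q_s}x(v)\ge\frac T2-\sum_{u\in B}\Bigl(2-\frac{\rho(u)}{2}\Bigr)x(u).
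\end{equation}

{\bf Step 3: two more bounds on $T$.} Let $r$ be the number of leaves $u\in B$ with $\deg_Q(u)<a$. Let $x^*$ be the largest value of $x$ on the other leaves in $B$, with $x^*=0$ if there are none. Then $r+x^*\ge1$. Only the values $\rho=1,2,3$ give positive terms in the last sum of (\ref{eq:half}), so
\begin{equation}\label{eq:last}
\Phi(Q)\ge\frac T2-3ax^*-\frac32ar.
\end{equation}
Clearly $T\ge(|Q|-a)r$. We claim that also $T\ge(|Q|-a)x^*$.

Let $x^*\ge1$, and let $u\in B\cap L_j$ satisfy $x(u)=x^*$ and $\deg_Q(u)\ge a$. By Lemma~\ref{lem:ord}, $d+x^*<a_j$. Form a copy of $S_{a_j}$ from $u$, its $d+x^*$ neighbors in $Z$, and $a_j-d-x^*$ neighbors in $Q$. Let $Q'$ be the set of unused vertices of $Q$, so that
$$|Q'|=|Q|-a_j-1+d+x^*\ge|Q|-a.$$
The stars of $Q$ other than $V_j$, together with $S_d$, form a star forest on $|Q'|-x^*+1$ vertices. The graph $G[Q']$ does not contain this forest, as $G$ is $(F'\cup S_d)$-free. Lemma~\ref{lem:dense} gives $T\ge|Q'|x^*$, which proves the claim.

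Since $|Q|-a>9a$,
$$\frac T2=\frac T3+\frac T6\ge(|Q|-a)\Bigl(\frac{x^*}{3}+\frac r6\Bigr)>3ax^*+\frac32ar.$$
Thus $\Phi(Q)>0$ by (\ref{eq:last}).
\end{proof}

Lemmas~\ref{lem:light} and \ref{lem:heavy} apply to every optimal copy of $F'$. Together with (\ref{eq:Phi}), they give the following.

\begin{corollary}\label{cor}
If $G$ satisfies (\ref{eq:setting}), then $2e(G)\le2A+a(a-d)$. If $a\le2d$ or $\sigma\ge18a$, then $e(G)\le A$, and equality forces $K_{\sigma+d}$ to be a component of $G$.
\end{corollary}

\section{Proof of Theorem~\ref{main}}

Write $M=M(n,F)$, and let $G$ be an extremal graph for $F$ on $n$ vertices. The graphs in (\ref{eq:graphs}) show that $e(G)\ge M$. We prove that $e(G)\le M+d_1^2/2$, and that $G$ is one of those graphs under any of the conditions (1)--(3).

For $0\le i<p\le k$, let $F_{i,p}=S_{d_{i+1}}\cup\cdots\cup S_{d_p}$. Choose $i$, $p$ and a set $U$ of $i$ vertices such that $G'=G-U$ is $F_{i,p}$-free, with $p-i$ as small as possible. Such a choice exists, since we may take $i=0$ and $p=k$.

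Suppose that $p\ge i+2$, and put
$$F'=F_{i,p-1},\qquad a=d_{i+1},\qquad d=d_p,\qquad\sigma=|V(F')|.$$
By minimality, $G'$ contains $F'$, and $G'-v$ contains $F_{i+1,p}$ for every vertex $v$ of $G'$. The latter forest has $\sigma+d-a$ vertices. Since $v$ has fewer than $a$ neighbors outside it, $\deg_{G'}(v)\le\sigma+d-1$. Also $G'$ has at least $\sigma+d+1$ vertices. Hence $G'$ satisfies (\ref{eq:setting}). Corollary~\ref{cor}, together with (\ref{eq:g}) and $a<\sigma$, gives $2e(G')\le\sigma(\sigma+a)+(d-1)(n-i)$. At most $i(2n-i-1)/2$ edges meet $U$, so
\begin{equation}\label{eq:upper}
2e(G)\le(d-1)n+i(2n-i-d)+\sigma(\sigma+a).
\end{equation}
We distinguish three cases.

\subsection{$p=i+1$}

Here $G'$ is $S_{d_p}$-free, so $e(G)\le B_p\le M$. Equality must hold, and therefore $G=K_{p-1}+G'$ with $G'$ extremal for $S_{d_p}$.

\subsection{$p\ge i+2$ and $i\ge1$}

Put $q=p-1$, so that $f_q=f_i+\sigma$. By (\ref{eq:g}),
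\begin{align*}
2A_p&\ge(d-1)n+f_q(f_q+d)-d^2,\\
2B_p&\ge(d-1)n+q(2n-q-d)-d^2.
\end{align*}
The stars of $F'$ are the $q-i$ smallest among the first $q$ stars of $F$, so $\sigma\le(q-i)f_q/q$. Averaging the two inequalities with weights $(q-i)/q$ and $i/q$, we obtain
$$2M\ge(d-1)n+i(2n-q-d)+\sigma(f_q+d)-d^2.$$
Now $f_i\ge i(a+1)\ge a+i$, and $\sigma$ exceeds both $q-i$ and $d$. By (\ref{eq:upper}),
$$2M-2e(G)\ge\sigma(f_i+d-a)-i(q-i)-d^2\ge i\bigl(\sigma-(q-i)\bigr)+d(\sigma-d)>0.$$
This contradicts $e(G)\ge M$, so this case does not occur.

\subsection{$p\ge2$ and $i=0$}

Now $G'=G$ and $a=d_1$, and the number $A$ of Section 2 equals $A_p$. Corollary~\ref{cor} gives $e(G)\le A_p+d_1^2/2$, which completes the proof of the general upper bound.

Suppose first that $a\le2d$ or $\sigma\ge18a$. By Corollary~\ref{cor}, $e(G)=A_p=M$ and $G=K_{f_p-1}\cup H$ for some graph $H$. The clique contains $F'$, so $H$ is $S_{d_p}$-free. It has $g(n-f_p+1,d_p)$ edges, so $G$ is one of the graphs in (\ref{eq:graphs}).

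Suppose finally that $a>2d$ and $\sigma<18a$. We show that (1), (2) and (3) all fail. Condition (1) fails because $d\ge d_k$. We have $2e(G)\ge2B_1\ge(a-1)n-1$, so (\ref{eq:upper}) gives
$$(a-d)n\le\sigma(\sigma+a)+1\le342a^2.$$
As $a-d>a/2$, we get $n<684a$, and (3) fails. As $d-1<a-d$, another use of (\ref{eq:upper}) gives
$$(f_k-1)(f_k-2)\le2A_k\le2e(G)<684a^2.$$
Hence $f_k<30a$, and (2) fails. This proves Theorem~\ref{main}. $\Box$

\section{Proof of Theorem~\ref{moore}}

Put $a=N+r$ and $n=2N$. Let $G$ be an $(S_a\cup S_r)$-free graph on $n$ vertices.

If some vertex $v$ has degree greater than $a+r$, then $G-v$ is $S_r$-free, so $2e(G)\le(r+1)(n-1)<an$. If $a<\Delta(G)\le a+r$, then Lemma~\ref{lem:two} and $r\le(N+1)/7$ give
$$2e(G)\le(N+r+1)(N+2r+1)+(r-1)n<2N(N+1)+(r-1)n=an.$$
Otherwise $\Delta(G)\le a$. So $e(G)\le an/2=N(N+r)$ in every case, and equality holds exactly when $G$ is $a$-regular.

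Let $G$ now be any $a$-regular graph on $n$ vertices. Its complement $\overline G$ is $s$-regular, where $s=r^2-r$. Write $\overline N[v]$ for the closed neighborhood of $v$ in $\overline G$. Every copy of $S_a$ in $G$ occupies a closed neighborhood. So $G$ is $(S_a\cup S_r)$-free if and only if
\begin{equation}\label{eq:moore}
|\overline N[v]\setminus\overline N[u]|\le r-1\qquad\mbox{whenever $u$ misses $v$ in $G$.}
\end{equation}
Equivalently, every two nonadjacent vertices of $G$ have at least $a-r+1=N+1$ common neighbors. The join of two Moore graphs of degree $r$ is $a$-regular and has this property. This proves one direction.

Conversely, assume (\ref{eq:moore}) and fix a vertex $v$. If $w$ is at distance $t$ from $v$ in $\overline G$, then $|\overline N[v]\cap\overline N[w]|\ge s+1-t(r-1)$. For $t=3$ the right side is positive, while the left side is zero. So no vertex is at distance $3$ from $v$. For $t=2$ the right side exceeds $s/2$. By (\ref{eq:moore}), at most $s(r-1)$ edges of $\overline G$ leave $\overline N[v]$, so fewer than $2r$ vertices are at distance $2$ from $v$.

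Every component of $\overline G$ therefore has between $s+1$ and $s+2r$ vertices. Since $s+2r<n<3(s+1)$, there are exactly two components. The larger one, $D$, has $N+y$ vertices with $0\le y<r$, and $G[D]$ is $(r+y)$-regular. By (\ref{eq:moore}), every two nonadjacent vertices of $G[D]$ have at least $y+1$ common neighbors in $D$. Counting the paths of length two that start at a fixed vertex of $G[D]$, we obtain
$$s(y+1)\le(r+y)(r+y-1)=s+y(2r-1+y).$$
As $s>3r$, this forces $y=0$. Hence $G[D]$ is an $r$-regular graph of diameter two on $r^2+1$ vertices, that is, a Moore graph. $\Box$

\end{document}
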